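\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NL}{\mathcal{N}_\Lambda}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\HS}{{\mathrm{HS}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Multilevel normal approximation by coupling]{A short proof of normal approximation for sums with multilevel local dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
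We give a short, self-contained proof of Fischer's quantitative central limit theorem for sums of random vectors with multilevel local dependence. The sum is coupled to a Gaussian vector by observing it in Brownian noise. The Cameron--Martin formula then bounds the contribution of each summand to the coupling error, by an estimate that is the same on all levels. The argument needs no Stein equation, no smoothing of test functions, no absorption step, and no separation of short and long ranges. It also removes the dimension of the vectors and the condition number of the covariance from the main error term. Fischer's results on random fields and on moderate deviations follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

Convergence rates for sums of locally dependent random vectors are usually derived by Stein's method \cite{Stein,RinottRotar,ChenShao}. Many such bounds involve the maximal degree of a dependency graph, and they give nothing if one summand depends on all the others. Fischer \cite{Fischer} treated a situation of this kind. His summands are arranged on dyadic levels, and those on level $m$ have a range of dependence of about $2^m$, up to the system size $L$. His main theorem \cite[Theorem~4]{Fischer} shows that a nondegenerate sum of this type is Gaussian up to a relative error $L^{-d/2}(\log L)^C$. The error is measured in a distance $\D$ whose test functions may have arbitrarily large Lipschitz constants. The proof uses oscillation estimates for the second and third derivatives of the solution to a mollified Stein equation, a smoothing lemma, different estimates for low and high levels, and an absorption argument that bounds $\D$ in terms of itself. We know of no other proof.

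A second line of work bounds the $p$-Wasserstein distance by integrating a conditional expectation along a Gaussian interpolation \cite{OttoVillani,LNP}. Bonis \cite{Bonis} estimated this conditional expectation by subtracting a Hermite series with conditional mean zero. Fang and Koike \cite{FangKoike} added a $p$-dependent truncation, treated bounded locally dependent summands, and passed to nonsmooth test functions by Markov's inequality with large $p$. Couplings through the F\"ollmer process are used in \cite{EMZ,FangKoikeLogConcave,FangKoikeSu}. Recent results for dependent summands include \cite{FangKoikeSu,ZhangXie,ZhangXie2}.

In this note we prove Fischer's theorem (Theorem~\ref{Main} below) along this second line. An exact formula writes the sum as a Gaussian vector plus a drift. The part of the drift due to a summand $X_i$ is bounded through the moments of $X_i$ and of the sum $S_i$ of its neighbors, however many neighbors there are (Theorem~\ref{Abstract}). The levels enter only when these moments are estimated. Finally, an $L^p$ coupling with $p\approx\log L$ controls $\D$ directly.

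The general scheme is that of Bonis and of Fang and Koike. Our coupling is the one of \cite[Lemma~5.1]{FangKoikeSu}, written in the time scale of stochastic localization \cite{KlartagPutterman,ElAlaouiMontanari}. The moment estimates in Section~\ref{SecMultilevel}, including the grouping of pairs by their higher level, follow the ideas of \cite{Fischer}. Our contribution is the estimate \eqref{Key} for a single summand, and the observation that it suffices for the whole multilevel problem. Its closest relatives are \cite[Proposition~2.1]{FangKoikeSu}, a bound of the same shape for one random vector plus an independent Gaussian, and the truncated score bounds of \cite{FangKoike,ZhangXie2}.

\subsection{Motivation from stochastic homogenization}
Solutions of elliptic equations depend on the coefficient field nonlocally, even if that field has finite range of dependence. Quantities such as the effective conductivity of a periodic sample can nevertheless be split into contributions from dyadic scales, each of which is local on its own scale. In \cite{FischerRVE}, this splitting and the theorem considered here are used to analyze the selection of representative volumes. That application is the reason for the choice of $\D$.

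\medskip\noindent
{\bf Notation.}
We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $|\cdot|_\HS$ for the Hilbert--Schmidt norm. We set $\|\xi\|_p:=\E[|\xi|^p]^{1/p}$, with $|\cdot|_\HS$ in place of $|\cdot|$ for random matrices, and $\|\xi\|_{\exp^\gamma}:=\sup_{p\ge1}p^{-1/\gamma}\|\xi\|_p$. The centered Gaussian law with covariance $\Lambda$ is $\NL$. We put $|x|_\per:=\min_{z\in\Z^d}|x-Lz|_\infty$. The letter $c$ denotes universal positive constants, and $C$ denotes constants depending only on $d$ and $\gamma$. Both may change from line to line.

We use Khintchine's inequality in the form
\begin{equation}\label{Khintchine}
\Big\|\sum_j\epsilon_ju_j\Big\|_q\le\sqrt q\,\Big(\sum_j|u_j|^2\Big)^{1/2}\qquad(q\ge2).
\end{equation}
Here the $u_j$ are deterministic vectors, and the $\epsilon_j$ are independent fair signs or independent standard normal variables. The vector case follows from the scalar case by applying Minkowski's inequality in $L^{q/2}$ to the sum of the squared coordinates.

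\section{Main Results}

We work with a random field $a$ on $\R^d$ that satisfies one of the following conditions.
\begin{itemize}
\item[(A)] The restrictions $a|_U$ and $a|_V$ are independent whenever $\dist(U,V)>1$.
\item[(A')] The field is $L$-periodic, and $a|_U$ and $a|_V$ are independent whenever $\dist(U,V+L\Z^d)>1$.
\end{itemize}
Definitions~\ref{DefD} and~\ref{DefMultilevel} are taken from \cite{Fischer}.

\begin{definition}\label{DefD}
Let $\Lambda\in\R^{N\times N}$ be symmetric positive definite and $Z\sim\NL$. Write $\osc_r\phi(x):=\sup_{|z|,|z'|\le r}|\phi(x+z)-\phi(x+z')|$. Let $\Phi_\Lambda$ be the class of smooth Lipschitz functions $\phi:\R^N\to\R$ with
\begin{equation}\label{Class}
\E[\osc_r\phi(x+Z)]\le r\qquad\text{for all }r>0\text{ and }x\in\R^N.
\end{equation}
We set $\D(X,\NL):=\sup_{\phi\in\Phi_\Lambda}\big(\E[\phi(X)]-\E[\phi(Z)]\big)$.
\end{definition}

We first state the application to random fields, which corresponds to \cite[Theorem~2]{Fischer}.

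\begin{theorem}\label{Field}
Let $a$ satisfy (A), and let $L\ge2$, $\gamma>0$, $\ell\in\mathbb N$. Let $v$ and $v_r$, $1\le r\le L$, be $\R^N$-valued random fields such that $v_r|_U$ is a measurable function of $a|_{U+B_r(0)}$ for every $U$. Assume that the average of $|v|$ over any unit ball has $\exp^\gamma$ norm at most $1$, and that
\[
\Big\|\int(v-v_r)\psi\,dx\Big\|_{\exp^\gamma}\le[\psi]_r:=r^{-d}\int\sup_{B_r(x)}\sum_{k=0}^\ell r^k|\nabla^k\psi|\,dx
\]
for all $\psi\in W^{\ell,\infty}(\R^d)$. Let $|\nabla^k\xi(x)|\le L^{-k}(1+|x|/L)^{-d-1-k}$ for $0\le k\le\ell$, and set $X:=L^{-d}\int\xi v\,dx$. If $\Lambda:=\Var X$ is invertible, then
\[
\D(X-\E[X],\NL)\le C(d,\gamma,\ell)(\log L)^C|\Lambda^{-1}|L^{-2d}.
\]
\end{theorem}

We assume $L\ge2$ because the right-hand side vanishes at $L=1$. We also display the dependence on $\ell$, which enters through a partition of unity both here and in \cite{Fischer}.

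\begin{definition}\label{DefMultilevel}
Let $L\ge2$, $K\ge2$, $B\ge1$, $\gamma>0$, and let $a$ satisfy (A) or (A'). An $\R^N$-valued random variable $X$ is a \emph{sum with multilevel local dependence} if
\[
X=\sum_{0\le m\le1+\log_2L}\ \sum_{y\in2^m\Z^d\cap[0,L)^d}X_y^m,
\]
where $X_y^m$ is a measurable function of the restriction of $a$ to $y+K\log L\,[-2^m,2^m]^d$ and $\|X_y^m\|_{\exp^\gamma}\le BL^{-d}$.
\end{definition}

The main theorem is the following.

\begin{theorem}\label{Main}
Let $X$ be as in Definition~\ref{DefMultilevel}. Let $\Lambda$ be a symmetric positive definite matrix such that $\Delta:=\Lambda-\Var X$ satisfies $\Delta\ge0$ and $|\Delta|\le L^{-d}$. Then
\begin{equation}\label{MainD}
\D(X-\E[X],\NL)\le(K\log L)^CB^3|\Lambda^{-1}|L^{-2d}+c\sqrt{d\log L\,\tr\Delta}.
\end{equation}
Moreover, on an extension of the probability space there is $Z\sim\NL$ such that for all $p\ge2$
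\begin{equation}\label{MainP}
\|X-\E[X]-Z\|_p\le(pK\log L)^CB^3|\Lambda^{-1}|L^{-2d}+c\sqrt{p\tr\Delta}.
\end{equation}
\end{theorem}

The bound in \cite[Theorem~4]{Fischer} is
\[
C(d,\gamma,N,K)B^3(\log L)^C|\Lambda^{1/2}||\Lambda^{-1/2}|^3L^{-2d}+C(d,N)(\log L)^C|\Delta|^{1/2},
\]
stated once for $\Delta=0$ and once for general $\Delta$. Both cases follow from \eqref{MainD}, because $|\Lambda^{-1}|\le|\Lambda^{1/2}||\Lambda^{-1/2}|^3$ and $\tr\Delta\le N|\Delta|$. Our prefactor $K^C$ is polynomial in $K$ and does not depend on $N$.

In \cite{Fischer} the prefactor is also described as polynomial in $d$, but this cannot hold literally. Take an integer $L=K\ge2$ and $N=B=1$. Let $X_y^0=L^{-d}\epsilon$ for a single fair sign $\epsilon$ determined by $a|_{[0,1]^d}$, and let all other summands vanish. Then $X=\epsilon$ and $\Var X=1$, so the prefactor is at least $cK^{2d}(\log K)^{-C}$. For $K=2$ this grows exponentially in $d$. The polynomial dependence must therefore be understood for fixed $d$.

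The coupling \eqref{MainP} also yields the moderate deviations result \cite[Theorem~5]{Fischer}.

\begin{theorem}\label{Moderate}
Let $X$ be as in Definition~\ref{DefMultilevel}. There are $\beta=\beta(d,\gamma)>0$, $C_1=C_1(d,\gamma,N,K)$, and a symmetric positive definite $\Lambda$ with $|\Lambda-\Var X|\le L^{-d-2\beta}$ such that for all Borel sets $A\subset\R^N$
\[
\PP[X-\E[X]\in A]\le\NL\big(\{z:\dist(z,A)\le L^{-d/2-\beta}\}\big)+\exp\Big(2-\frac{L^{2\beta}}{C_1B^3}\Big).
\]
\end{theorem}

\section{Normal Approximation with an Abstract Dependency Structure}

The next theorem involves neither a random field nor levels. It is phrased in terms of the usual quantities of Stein's local approach.

\begin{theorem}\label{Abstract}
Let $I$ be finite, and let $X_i,S_i$, $i\in I$, be $\R^N$-valued random variables with finite moments of all orders. Set
\[
X:=\sum_{i\in I}X_i,\qquad T:=\sum_{i\in I}X_iS_i^\top.
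\]
Assume that each $X_i$ is centered and independent of $X-S_i$. Let $\Lambda$ be symmetric positive definite. Then on an extension of the probability space there is $Z\sim\NL$ such that, for all $p\ge2$ and all positive numbers $s_i\ge\|\Lambda^{-1/2}S_i\|_{3p}$,
\[
\|X-Z\|_p\le c\sqrt p\,\big\|(T-\Lambda)\Lambda^{-1/2}\big\|_p+cp\sum_{i\in I}\|X_i\|_{3p}\,s_i^2\log(e+1/s_i).
\]
\end{theorem}

Note that $\E[T]=\Var X$, since $\E[X_i(X-S_i)^\top]=0$. Note also that $S_i$ enters through its moments and not through its number of terms, so cancellations inside $S_i$ are retained.

We need two auxiliary statements, whose short proofs are in Appendix~\ref{AppCoupling}. The first constructs the Gaussian vector. The second converts a coupling into a bound on $\D$.

\begin{proposition}\label{Coupling}
Let $X$ be a square integrable random vector in $\R^N$, and let $\Lambda$ be symmetric positive definite. Let $W$ be a standard Brownian motion in $\R^N$ independent of $X$. Put $Y_t:=t\Lambda^{-1/2}X+W_t$ and $\F_t:=\sigma(Y_u:u\le t)$. Then
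\[
Z:=X-\int_0^\infty\E\big[X-\Lambda^{1/2}W_t\,\big|\,\F_t\big]\frac{dt}{(1+t)^2}
\]
has the law $\NL$.
\end{proposition}

\begin{lemma}\label{ToD}
If $X$ and $Z\sim\NL$ are defined on the same probability space and $p\ge1$, then
\[
\D(X,\NL)\le5\|X-Z\|_p+3e^{-p}\sqrt{\tr\Lambda}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Abstract}]
Let $\G$ be the $\sigma$-algebra generated by all $X_i$ and $S_i$. Take $W$ independent of $\G$, and let $Y_t,\F_t,Z$ be as in Proposition~\ref{Coupling}. With $h_i:=\Lambda^{-1/2}S_i$, we have the algebraic identity
\[
X-\Lambda^{1/2}W_t=(T-\Lambda)\Lambda^{-1/2}W_t+\sum_{i\in I}X_i(1-h_i\cdot W_t).
\]
Set $R_i(t):=\E[X_i(1-h_i\cdot W_t)\,|\,\F_t]$. The inequalities of Minkowski and Jensen, together with \eqref{Khintchine} applied conditionally on $\G$, give
\begin{equation}\label{Drift}
\|X-Z\|_p\le\int_0^\infty\Big(\sqrt{pt}\,\big\|(T-\Lambda)\Lambda^{-1/2}\big\|_p+\sum_{i\in I}\|R_i(t)\|_p\Big)\frac{dt}{(1+t)^2}.
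\end{equation}
The key estimate is
\begin{equation}\label{Key}
\|R_i(t)\|_p\le c\,p\,t\,s_i^2\,\|X_i\|_{3p}\qquad\text{for all }t>0.
\end{equation}
To prove it, fix $i$ and $t$, and write $\xi:=X_i$, $h:=h_i$, and $V:=\Lambda^{-1/2}(X-S_i)$. Then $Y_u=uV+uh+W_u$ and $\E[\xi|V]=0$.

\smallskip\noindent
{\bf Step 1: Terms with conditional mean zero.}
Put $\mathcal E:=\exp(-h\cdot W_t-\frac t2|h|^2)$. The Cameron--Martin formula states that, for deterministic $h$, the process $(uh+W_u)_{u\le t}$ is a Brownian motion under the measure $\mathcal E\,d\PP$. Applying it conditionally on $\G$, we get for every bounded measurable functional $F$
\[
\E\big[\mathcal E\,F\big((Y_u)_{u\le t}\big)\,\big|\,\G\big]=\E\big[F\big((uV+W_u)_{u\le t}\big)\,\big|\,\G\big].
\]
The right-hand side is a bounded function of $V$ alone. Hence, for integrable $\G$-measurable $\eta$,
\begin{equation}\label{Null}
\E[\eta|V]=0\quad\Longrightarrow\quad\E[\eta\,\mathcal E\,|\,\F_t]=0.
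\end{equation}

\smallskip\noindent
{\bf Step 2: Cutoff and recentering.}
We would like to take $\eta=\xi$, because $1-h\cdot W_t$ is the linearization of $\mathcal E$ in $h$. However, $\mathcal E$ has large moments when $h$ is large. We therefore cut off and recenter. Set
\[
\rho:=pt|h|^2,\qquad\chi:=\mathbf 1_{\{\rho\le1\}},\qquad
\zeta:=\xi\,\E[1-\chi|V]-\E[\xi(1-\chi)|V],
\]
and $\eta:=\chi(\xi-\zeta)$. Since $\E[\xi|V]=0$, we have $\eta=\chi\xi\,\E[\chi|V]-\chi\,\E[\chi\xi|V]$, and so $\E[\eta|V]=0$. Subtracting \eqref{Null} from the definition of $R_i(t)$ gives
\begin{equation}\label{Rewrite}
R_i(t)=\E\big[\xi\,(1-h\cdot W_t-\chi\mathcal E)+\zeta\,\chi\mathcal E\,\big|\,\F_t\big].
\end{equation}
Because $0\le1-\chi\le\rho$, the inequalities of H\"older and Jensen show that
\begin{equation}\label{Zeta}
\|\zeta\|_p\le2\|\xi\|_{3p}\|\rho\|_{3p/2}.
\end{equation}

\smallskip\noindent
{\bf Step 3: A one-dimensional Gaussian estimate.}
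We claim that
\begin{equation}\label{Gauss}
\E\big[|\chi\mathcal E|^p\,\big|\,\G\big]^{1/p}\le e,\qquad
\E\big[|1-h\cdot W_t-\chi\mathcal E|^p\,\big|\,\G\big]^{1/p}\le c\rho.
\end{equation}
Given $\G$, the variable $h\cdot W_t$ has the law of $\sigma g$, where $g$ is standard normal and $\sigma=\sqrt t\,|h|$. Thus $\rho=p\sigma^2$.

If $\rho>1$, then $\chi=0$ and $\|1-\sigma g\|_p\le1+\sqrt\rho\le2\rho$.

If $\rho\le1$, consider $f(u):=e^{-ug-u^2/2}$ for $0\le u\le\sigma$. Then $\|f(u)\|_{2p}=e^{(2p-1)u^2/2}\le e$, which gives the first bound. Moreover, $f''(u)=((g+u)^2-1)f(u)$ and $u\le1$, so $\|f''(u)\|_p\le cp$ by H\"older's inequality. Since $f(0)=1$ and $f'(0)=-g$, Taylor's formula yields $\|1-\sigma g-f(\sigma)\|_p\le cp\sigma^2$. This proves \eqref{Gauss}.

Combining \eqref{Rewrite}, \eqref{Zeta}, and \eqref{Gauss}, we obtain
\[
\|R_i(t)\|_p\le c\|\xi\rho\|_p+e\|\zeta\|_p\le c\|\xi\|_{3p}\|\rho\|_{3p/2}.
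\]
As $\|\rho\|_{3p/2}\le pts_i^2$, this is \eqref{Key}.

\smallskip\noindent
{\bf Step 4: Integration in time.}
We use \eqref{Key} for $t\le s_i^{-2}$. For $t>s_i^{-2}$, the definition of $R_i$ directly gives
\[
\|R_i(t)\|_p\le(1+\sqrt{pt}\,s_i)\|X_i\|_{3p}\le2\sqrt{pt}\,s_i\|X_i\|_{3p}.
\]
Therefore
\[
\int_0^\infty\frac{\|R_i(t)\|_p}{(1+t)^2}\,dt\le\Big(cps_i^2\log(1+s_i^{-2})+4\sqrt p\,s_i^2\Big)\|X_i\|_{3p}.
\]
Inserting this into \eqref{Drift} and using $\int_0^\infty\sqrt t\,(1+t)^{-2}\,dt<\infty$ completes the proof.
\end{proof}

\section{Normal Approximation for Multilevel Sums}\label{SecMultilevel}

A symmetric, reflexive relation $\sim$ is a \emph{dependency graph} for a family of random variables if any two subfamilies with no edge between them are independent. Its \emph{degree} is the largest number of neighbors of a vertex, counting the vertex itself. Lemma~\ref{Moments} in Appendix~\ref{AppMoments} states that $n$ centered random vectors $\xi_j$ with a dependency graph of degree at most $D$ satisfy
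\begin{equation}\label{MZ}
\Big\|\sum_j\xi_j\Big\|_q\le2\sqrt{qDn}\,\max_j\|\xi_j\|_q\qquad(q\ge2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Main}]
{\bf Step 1: The dependency graph.}
Put $\kappa:=K\log L\ge2\log2>1$ and $b:=BL^{-d}$. Index the summands by $i=(m_i,y_i)$, and let $I_m$ be the set of indices on level $m$. Declare
\begin{equation}\label{Graph}
i\sim j\quad\Longleftrightarrow\quad|y_i-y_j|_\per\le3\kappa\,2^{\max\{m_i,m_j\}}.
\end{equation}
If $i\not\sim j$, the cubes on which $X_i$ and $X_j$ depend have periodic distance greater than $\kappa>1$. So $\sim$ is a dependency graph under either (A) or (A'). The field $a$ plays no further role. After centering the summands, we have $\E[X]=0$ and $\|X_i\|_q\le2q^{1/\gamma}b$ for all $q\ge1$.

Fix $p\ge2$, and write $f\lesssim g$ if $f\le(p\kappa)^Cg$. This notation absorbs constants depending on $d$ and $\gamma$, as well as $\log L$ and the number of levels. Counting lattice points gives, for all $y$ and all $R\ge2^k$,
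\begin{equation}\label{Count}
\#I_k\lesssim(L/2^k)^d,\qquad\#\{j\in I_k:|y_j-y|_\per\le R\}\lesssim(R/2^k)^d.
\end{equation}
In particular, the restriction of $\sim$ to a single level has degree $\lesssim1$.

\smallskip\noindent
{\bf Step 2: Moment estimates.}
Set $S_i^k:=\sum_{j\in I_k,\,j\sim i}X_j$ and $S_i:=\sum_kS_i^k$. Then $X_i$ is independent of $X-S_i$. For $i\in I_m$, the sum $S_i^k$ has $\lesssim2^{md}$ terms by \eqref{Count}, whether $k\le m$ or $k>m$. Applying \eqref{MZ} on each level, we get
\begin{equation}\label{BoundS}
\|S_i^k\|_{3p}+\|S_i\|_{3p}\lesssim2^{md/2}b\quad(i\in I_m),\qquad\|X\|_2\lesssim L^{d/2}b.
\end{equation}

Next, write $T=\sum_{i\sim j}X_iX_j^\top=\sum_{m,k}T_{mk}$ with $T_{mk}:=\sum_{i\in I_m}X_i(S_i^k)^\top$. Since $T_{km}=T_{mk}^\top$, it suffices to consider $k\le m$. The term $X_i(S_i^k)^\top$ then involves only variables $X_j$ with $m_j\le m$ and $|y_j-y_i|_\per\le3\kappa2^m$. Joining $i,i'\in I_m$ when $|y_i-y_{i'}|_\per\le9\kappa2^m$ therefore defines a dependency graph for these terms, and its degree is $\lesssim1$. There are $\lesssim(L/2^m)^d$ terms, each with $L^p$ norm $\lesssim2^{md/2}b^2$. Applying \eqref{MZ} to the centered terms and summing over $m$ and $k$, we obtain
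\begin{equation}\label{BoundT}
\|T-\E[T]\|_p\lesssim L^{d/2}b^2.
\end{equation}

\smallskip\noindent
{\bf Step 3: Proof of \eqref{MainP}.}
Let $\lambda:=|\Lambda^{-1/2}|$, so that $L^db^3\lambda^2=B^3|\Lambda^{-1}|L^{-2d}$. By \eqref{BoundS} and $B\ge1$, we have $|\Lambda|\le\|X\|_2^2+L^{-d}\lesssim L^db^2$. Hence
\begin{equation}\label{Lower}
1\le|\Lambda|^{1/2}\lambda\lesssim L^{d/2}b\lambda.
\end{equation}
By \eqref{BoundS}, we may apply Theorem~\ref{Abstract} with $s_i:=(p\kappa)^C2^{m_id/2}b\lambda$. By \eqref{Lower}, $\log(e+1/s_i)\lesssim1$. All levels now contribute the same amount:
\[
\sum_i\|X_i\|_{3p}\,s_i^2\log(e+1/s_i)\lesssim\sum_m\Big(\frac L{2^m}\Big)^d\cdot b\cdot2^{md}b^2\lambda^2\lesssim L^db^3\lambda^2.
\]
For the other term in Theorem~\ref{Abstract}, write $T-\Lambda=(T-\E[T])-\Delta$. By \eqref{BoundT} and \eqref{Lower},
\[
\big\|(T-\E[T])\Lambda^{-1/2}\big\|_p\lesssim L^{d/2}b^2\lambda\lesssim L^db^3\lambda^2.
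\]
Finally, $0\le\Delta\le\Lambda$ implies $|\Delta^{1/2}\Lambda^{-1/2}|\le1$. Thus $|\Delta\Lambda^{-1/2}|_\HS\le|\Delta^{1/2}|_\HS=\sqrt{\tr\Delta}$, and \eqref{MainP} follows.

\smallskip\noindent
{\bf Step 4: Proof of \eqref{MainD}.}
Apply Lemma~\ref{ToD} and \eqref{MainP} with $p:=3d\log L\ge2$. For this choice, $p\kappa\le\kappa^C$. The last term in Lemma~\ref{ToD} satisfies
\[
e^{-p}\sqrt{\tr\Lambda}\le L^{-3d}\|X\|_2+\sqrt{\tr\Delta},
\]
and $L^{-3d}\|X\|_2\lesssim b\lesssim L^db^3\lambda^2$ by \eqref{BoundS} and \eqref{Lower}. This gives \eqref{MainD}.
\end{proof}

For Theorem~\ref{Field} we use the dyadic decomposition of \cite{Fischer}. A periodic partition of unity takes care of the noncompact support of $\xi$.

\begin{proof}[Proof of Theorem~\ref{Field}]
In this proof, $C_\ell$ denotes constants depending on $d$ and $\ell$. Let $M:=\lfloor\log_2L\rfloor$ and $L':=2^M$. Fix a smooth $\theta$ supported in $[-1,1]^d$ with $\sum_{z\in\Z^d}\theta(\cdot-z)=1$. For $0\le m\le M$ and $y\in2^m\Z^d\cap[0,L')^d$, set
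\[
\theta_y^m(x):=\sum_{z\in\Z^d}\theta\big(2^{-m}(x-y-L'z)\big),\qquad
X_y^m:=L^{-d}\int(v_{2^m}-v_{2^{m-1}})\,\xi\theta_y^m\,dx,
\]
with the convention $v_{1/2}:=0$. Also set $X_0^{M+1}:=L^{-d}\int(v-v_{L'})\xi\,dx$. These variables sum to $X$.

The $z$-th piece of $\xi\theta_y^m$ is supported in a cube of side $2^{m+1}$. For $k\le\ell$, its $k$-th derivative is bounded by $C_\ell2^{-mk}(1+|z|)^{-d-1}$. Summing over $z$ gives $[\xi\theta_y^m]_r\le C_\ell$ for $r\in\{2^{m-1},2^m\}$, and $\|\int v\,\xi\theta_y^0\,dx\|_{\exp^\gamma}\le C_\ell$. Likewise $[\xi]_{L'}\le C_\ell$. Hence every summand has $\exp^\gamma$ norm at most $C_\ell L^{-d}$.

For $m\le M$, the variable $X_y^m$ depends only on $a$ in $y+[-2^{m+1},2^{m+1}]^d+L'\Z^d$. So \eqref{Graph}, with $L'$ in place of $L$ and with $K=3$, is a dependency graph. No condition on $X_0^{M+1}$ is needed, since it is adjacent to every summand. The proof of Theorem~\ref{Main} used only this graph and the moment bounds, so \eqref{MainD} applies with $\Delta=0$.
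\end{proof}

\section{Proof of the Moderate Deviations Estimate}

\begin{proof}[Proof of Theorem~\ref{Moderate}]
Take $\Lambda:=\Var X+L^{-5d/4}\Id$, so that $|\Lambda^{-1}|L^{-2d}\le L^{-3d/4}$ and $\sqrt{\tr\Delta}=\sqrt NL^{-5d/8}$. In \eqref{MainP}, bound the power of $\log L$ by a multiple of $L^{d/16}$. We find $\alpha=\alpha(d,\gamma)\ge1$ and $C_1=C_1(d,\gamma,N,K)$ such that
\[
e\,\|X-\E[X]-Z\|_p\le(C_1B^3p)^\alpha L^{-d/2-d/16}\qquad(p\ge2).
\]
Choose $\beta:=d/(16(2\alpha+1))\le d/8$ and $p:=L^{2\beta}/(C_1B^3)$. If $p<2$, the assertion is trivial. Otherwise the right-hand side above equals $L^{-d/2-\beta}$. By Markov's inequality, $|X-\E[X]-Z|\le L^{-d/2-\beta}$ outside an event of probability at most $e^{-p}$, which implies the assertion.
\end{proof}

\appendix

\section{Auxiliary results on couplings}\label{AppCoupling}

\begin{proof}[Proof of Proposition~\ref{Coupling}]
This is the innovation argument of filtering theory. Replacing $X$ by $\Lambda^{-1/2}X$, we may assume $\Lambda=\Id$. Let $\mu_t$ be a progressively measurable version of $\E[X|\F_t]$. (Bayes' formula provides one that is a continuous function of $(t,Y_t)$ for $t>0$.) Set
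\[
\widetilde W_t:=Y_t-\int_0^t\mu_u\,du.
\]
For $s<t$ we have $\E[Y_t-Y_s|\F_s]=(t-s)\mu_s=\E[\int_s^t\mu_u\,du\,|\,\F_s]$, so $\widetilde W$ is a continuous martingale. It differs from $W$ by a continuous process of finite variation, so its quadratic covariation is $t\Id$. By L\'evy's characterization, $\widetilde W$ is a standard Brownian motion.

The product rule gives
\[
d\,\frac{Y_t}{1+t}=\frac{d\widetilde W_t}{1+t}+\frac{(1+t)\mu_t-Y_t}{(1+t)^2}\,dt.
\]
Since $Y_t=\E[tX+W_t|\F_t]$, the last numerator equals $\E[X-W_t|\F_t]$. Its $L^1$ norm is at most $\|X\|_1+\sqrt{Nt}$, so the integral over $(0,\infty)$ converges absolutely. As $Y_t/(1+t)\to X$ for $t\to\infty$, integration yields $Z=\int_0^\infty(1+t)^{-1}\,d\widetilde W_t$. This is a centered Gaussian vector with covariance $\int_0^\infty(1+t)^{-2}\,dt\,\Id=\Id$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ToD}]
Let $\phi\in\Phi_\Lambda$ and $\tau:=\sqrt{2\tr\Lambda}$. The event $\{|Z|\le\tau\}$ has probability at least $\frac12$. On this event, $|\phi(x)-\phi(y)|\le\osc_{|x-y|+\tau}\phi(x+Z)$ for all $x,y\in\R^N$. Taking expectations and using \eqref{Class} gives $|\phi(x)-\phi(y)|\le2|x-y|+2\tau$. Consequently, for every $r>0$,
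\[
|\phi(X)-\phi(Z)|\le\osc_r\phi(Z)+2|X-Z|+2\tau\,\mathbf 1_{\{|X-Z|>r\}}.
\]
We may assume $0<\|X-Z\|_p<\infty$ and choose $r:=e\|X-Z\|_p$. Taking expectations, and using \eqref{Class} and Markov's inequality, gives the bound $(e+2)\|X-Z\|_p+2\tau e^{-p}$.
\end{proof}

\section{A moment inequality for dependency graphs}\label{AppMoments}

The following lemma is the standard coloring argument; see \cite{Janson}.

\begin{lemma}\label{Moments}
Let $\xi_1,\dots,\xi_n$ be centered random vectors in a Euclidean space, with a dependency graph of degree at most $D\in\mathbb N$. Then \eqref{MZ} holds.
\end{lemma}

\begin{proof}
Color the vertices greedily with $D$ colors so that distinct neighbors have different colors. The variables in a color class $J$ are independent. Let $\epsilon_j$ be independent fair signs, independent of the $\xi_j$. Symmetrization, \eqref{Khintchine}, and Minkowski's inequality in $L^{q/2}$ give
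\[
\Big\|\sum_{j\in J}\xi_j\Big\|_q\le2\Big\|\sum_{j\in J}\epsilon_j\xi_j\Big\|_q\le2\sqrt q\,\Big\|\sum_{j\in J}|\xi_j|^2\Big\|_{q/2}^{1/2}\le2\sqrt{q\,\#J}\,\max_j\|\xi_j\|_q.
\]
Sum over the classes and use $\sum_J\sqrt{\#J}\le\sqrt{Dn}$.
\end{proof}

\end{document}
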